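\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\CC{\mathcal C}
\newcommand\BB{\mathcal B}
\newcommand\UU{\mathcal U}
\newcommand{\bfheading}[1]{\par\smallskip\noindent{\bf #1}}

\begin{document}
\title{Small hyperbolicity constants for the complex of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $p$ punctures, where
$3g-3+p\ge 2$. Harvey's complex of curves $\CC(S)$ \cite{harvey} records which
essential simple closed curves on $S$ can be made disjoint. Masur and Minsky
\cite{mm} proved that it is hyperbolic in the sense of Gromov. Their constant
depends on $S$ and comes from a compactness argument, and they raised the
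problem of estimating it.

We work in the $1$-skeleton $\CC_1(S)$, with edges of length $1$. A
\emph{$k$-center} of a geodesic triangle is a vertex within distance $k$ of each
of its three sides, and a graph is \emph{$k$-hyperbolic} if every geodesic
triangle has a $k$-center. We prove:

\begin{theorem}[Hyperbolicity Constants]\label{main}
The graph $\CC_1(S)$ is
\begin{enumerate}
\item $12$-hyperbolic for every $S$;
\item $6$-hyperbolic if $g\ge 6$ or $p\ge 9$;
\item $4$-hyperbolic for all but finitely many $S$.
\end{enumerate}
\end{theorem}

Bowditch \cite{bow06} showed that the constant grows at most logarithmically
with the complexity of $S$. That it can be taken independent of $S$ was proved
by Aougab \cite{aougab}, Bowditch \cite{bow14}, Clay--Rafi--Schleimer \cite{crs}
and Hensel--Przytycki--Webb \cite{hpw}. The last of these papers gives the value
$17$, and Katayama--Kuno \cite{kk} recently obtained $15$ for closed surfaces,
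including non-orientable ones. Both values refer to centers of triangles, and
they are the best previous bounds known to us.

These estimates rest on surgery. In \cite{hpw} one uses the unicorn arcs that
arise from Hatcher's surgery paths \cite{hatcher}. In \cite{kk} one uses the
\emph{bicorns} of Przytycki--Sisto \cite{ps}. A bicorn of curves $a$ and $b$ in
minimal position is a simple closed curve made of one arc of each. On a closed
surface, a bicorn was known to lie within $14$ of every geodesic from $a$ to $b$
by Chang--Jin--Menasco \cite{cjm}, and within $13$ by \cite{kk}. Our method also
gives:

\begin{theorem}[Bicorns]\label{bicorns}
If $g\ge6$ or $p\ge9$, every essential bicorn of $a$ and $b$ is within distance
$5$ of every geodesic from $a$ to $b$.
\end{theorem}

The general scheme, of repeatedly bisecting a path and surgering toward one of
its halves, is taken from \cite{hpw}, where it follows Hamenst\"adt \cite{ham}.
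The use of short cycles in graphs to exploit large complexity appears in
\cite{aougab,bow14}. We add three things. First, we remember only which curves
the pieces of a surgered curve \emph{miss}, rather than which curves they lie on.
This leaves enough freedom to bisect at a cost of $1$ in $\CC_1(S)$, where
bicorn surgery costs $2$. Second, we bisect a geodesic unevenly, so that four
bisections suffice whatever its length. Third, in high complexity we cut out a
block of consecutive vertices in a single step.

We remark finally that the complexity required in part (3) can be computed from
the proof, but is very large. We do not claim that any of our constants is
optimal.

\section{Outline of the Proof}\label{outline}

Here we fix notation and deduce Theorems \ref{main} and \ref{bicorns} from
several assertions, whose proofs occupy Sections \ref{coloring} through
\ref{halvingsec}.

\subsection{Curves and graphs}\label{conventions}
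Write $d$ for distance in $\CC_1(S)$, and $|\chi|=2g-2+p$. A \emph{small disk}
is a disk with at most one puncture. A \emph{curve} is a simple closed curve,
and it is \emph{essential} if it bounds no small disk. One set \emph{misses}
another if they are disjoint. As in \cite{hpw}, the sides of a triangle are
geodesic edge-paths. We may assume its three corners are distinct, since
otherwise one of them is a $0$-center.

Fix a complete hyperbolic metric of finite area on $S$. Vertices of paths in
$\CC_1(S)$, and curves called $a,b,z,x,y$, are always realized as geodesics. In
particular consecutive vertices of a path miss each other. Curves called $c,u,w$
need not be geodesic.

A graph $G\subset S$ is \emph{essential} if it is connected and lies in no small
disk. For such a graph there are two possibilities. Either a thin regular
neighborhood of $G$ has an essential boundary component, or all complementary
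regions are small disks. In the second case we say that $G$ \emph{fills}; it then
meets every essential curve, and $\chi(G)\le\chi(S)$.

\subsection{The halving property}
The following condition is what we need from a surgery procedure.

\begin{definition}\label{halvingdef}
Let $x_0,\dots,x_n$ be a path and $s\ge1$ an integer. Sets of vertices $B_{i,j}$,
$0\le i\le j\le n$, have the \emph{halving property with step $s$} if:
\begin{enumerate}
\item whenever $i\le m<j$, each element of $B_{i,j}$ is within $s$ of
$B_{i,m}\cup B_{m+1,j}$;
\item whenever $j-i<s$, each element of $B_{i,j}$ is within $s$ of
$\{x_i,\dots,x_j\}$.
\end{enumerate}
\end{definition}

In Section \ref{halvingsec} we prove:

\begin{theorem}[Halving Theorem]\label{halving}
Suppose that $x_0,\dots,x_n$ is a geodesic and that the sets $B_{i,j}$ have the
halving property with step $s$. Then
\begin{equation}\label{tail}
i-2s\le d(x_0,c)\le j+2s\qquad\text{for all } c\in B_{i,j},
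\end{equation}
and every element of $B_{0,n}$ is within $5s$ of the geodesic.
\end{theorem}

\subsection{Two-colored curves}
Let $\BB(x,y)$ be the set of vertices represented by a curve made of four
consecutive closed arcs, of which the first and third miss $x$ and the second
and fourth miss $y$. An essential curve made of just two arcs, missing $x$ and
$y$ respectively, is in $\BB(x,y)$: subdivide it further near a division point.
The next two statements are proved in Section \ref{coloring}.

\begin{proposition}\label{step}
Suppose $g\ge6$ or $p\ge9$. If $x$ and $y$ are adjacent, each element of
$\BB(a,b)$ is within $1$ of $\BB(a,x)\cup\BB(y,b)$. Consequently, along any path,
the sets $\BB(x_i,x_j)$ have the halving property with step $1$.
\end{proposition}

\begin{lemma}\label{twoarcs}
Let $d(x,y)\le 1$, and let $c$ be an essential curve made of two arcs which miss
$x$ and $y$ respectively. Then $c$ is within $2$ of $x$ or of $y$.
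\end{lemma}

Theorem \ref{bicorns} follows at once. If $a=x_0,\dots,x_n=b$ is a geodesic and
$a$ crosses $b$, an essential bicorn lies in $\BB(x_1,x_{n-1})$. Apply
Proposition \ref{step} and Theorem \ref{halving} to $x_1,\dots,x_{n-1}$.

\subsection{The proof of parts (1) and (2)}
As in \cite[\S5]{hpw}, we may assume $p\ge1$. Indeed, if $S$ is closed, puncture
it at a point on no simple closed geodesic to obtain $S'$. Geodesic
representatives give a $1$-Lipschitz map $\CC_1(S)\to\CC_1(S')$, and filling in
the puncture is a $1$-Lipschitz left inverse. So geodesic triangles lift, and
their centers project to centers.

Fix a puncture $o$ and consider essential simple arcs from $o$ to $o$, each with
a chosen initial end. For $e,e'$ in minimal position, the unicorn path
$\UU(e,e')$ consists of $e$, $e'$, and all embedded arcs formed by joining an
initial segment of $e$ to one of $e'$ at a point of $e\cap e'$. These arcs are
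essential. For each class of arcs $e$, let $r(e)$ be an essential boundary
component of a regular neighborhood of $e\cup o$. We use three results of
Hensel--Przytycki--Webb \cite[Lemmas 3.3 and 3.4, Remark 5.1]{hpw}. In them,
$e,e',e''$ are pairwise in minimal position, and disjointness is up to isotopy.
\begin{enumerate}
\item[(U1)] Each arc of $\UU(e,e')$ is disjoint from an arc of
$\UU(e,e'')\cup\UU(e'',e')$.
\item[(U2)] There are three pairwise disjoint arcs, one from each of
$\UU(e,e')$, $\UU(e,e'')$, $\UU(e'',e')$.
\item[(U3)] If $e$ and $e'$ are disjoint then $d(r(e),r(e'))\le2$.
\end{enumerate}

Given a geodesic triangle with corners $a,b,z$, choose geodesic arcs
$e_a,e_b,e_z$ missing $a,b,z$ respectively. By (U2) there are three disjoint
unicorn arcs, one for each side. Call their images under $r$ the \emph{central
curves}.

Let $a=x_0,\dots,x_n=b$ be a side. Put $e_{-1}=e_a$ and $e_n=e_b$. For $0\le m<n$
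choose a geodesic arc $e_m$ missing $x_m\cup x_{m+1}$; it exists because the
complementary region containing $o$ has negative Euler characteristic. (If an
arc is repeated, use nearby parallel copies.) Set
\[
B_{i,j}=r\big(\UU(e_{i-1},e_j)\big).
\]
Each element of $B_{i,j}$ is represented by a curve made of two arcs, missing
$x_i$ and $x_j$ respectively. By (U1), (U3) and Lemma \ref{twoarcs}, these sets
have the halving property with step $2$. So each central curve is within $10$ of
its own side. By (U3) any one of them is a $12$-center, which proves part (1).

Now suppose $g\ge6$ or $p\ge9$. The central curve of the side above lies in
$\BB(x_0,x_n)$, so by Proposition \ref{step} and Theorem \ref{halving} it is
within $5$ of that side. Cutting along three disjoint arcs raises the Euler
characteristic by only $3$. Some complementary region therefore has negative
Euler characteristic, and contains an essential curve $w$. This curve is within
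$1$ of each central curve, so it is a $6$-center. This proves part (2).

\subsection{The proof of part (3)}
An \emph{$N$-pair joining $x$ to $y$} is a pair of embedded segments
$\alpha\subset x$ and $\beta\subset y$ which meet in exactly $N$ points, all
transverse and interior. The next two lemmas are proved in Section \ref{pairs}.

\begin{lemma}\label{carry}
Suppose that a $3$-pair $(\alpha,\beta)$ misses an essential curve $u$, that
$\alpha$ misses $x$, and that $\beta$ misses $y$. Then $u$ is within $1$ of
$\BB(x,y)$.
\end{lemma}

\begin{lemma}\label{center}
Let $N\ge3$ and $|\chi|>3N+2$. Given distinct vertices $a,b,z$, there is an
essential curve $w$ with the following property. For any two of $a,b,z$, either
$w$ misses one of the two, or it misses an $N$-pair joining them.
\end{lemma}

A \emph{block} is a path with $2$ or $4$ vertices. It is \emph{far from $u$} if
all its vertices are at distance at least $4$ from $u$ in the first case, and at
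least $5$ in the second. In Section \ref{blocksec} we prove:

\begin{theorem}[Block Theorem]\label{block}
For each $N'\ge3$ there is $N\ge N'$ such that the following holds whenever
$|\chi|\ge200N$. Let $(\alpha,\beta)$ be an $N$-pair missing an essential curve
$u$, and let $Q_1,Q_2$ be blocks (possibly equal) far from $u$. Then there are an
essential curve $c$ missing $u$, and segments $\gamma_1,\gamma_2$, each contained
in $\alpha$ or in $\beta$, with this property: every vertex of $Q_j$ contains a
segment $\eta$ such that $(\gamma_j,\eta)$ is an $N'$-pair missing $c$.
\end{theorem}

Let $N_1$ be the number given by this theorem for $N'=3$, and $N_0$ the number
given for $N'=N_1$. Assume $|\chi|\ge200N_0$. This excludes finitely many
surfaces, and implies that $g\ge6$ or $p\ge9$. Given a geodesic triangle, apply
Lemma \ref{center} to its corners with $N=N_0$. We claim that the resulting curve
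$w$ is a $4$-center.

Suppose instead that all vertices of a side $x_0,\dots,x_n$ are at distance at
least $5$ from $w$. Then $w$ misses an $N_0$-pair joining $x_0$ to $x_n$, and in
particular $n\ge2$. Write $f=d(x_0,\cdot)$ and $t=f(w)\ge5$. So that all indices
below make sense, extend the path by setting $x_i=x_{i-2}$ for $i>n$.

\bfheading{First cut.}
Apply the Block Theorem with $u=w$ to the blocks $(x_{t-2},\dots,x_{t+1})$ and
$(x_{t-1},\dots,x_{t+2})$, obtaining $c_0$ with $d(w,c_0)\le1$. Choose
$k\in\{t-1,t\}$ so that
\begin{equation}\label{fc0}
k\le f(c_0)\le k+1.
\end{equation}
Then $k\ge4$, and $(x_{k-1},\dots,x_{k+2})$ is one of our two blocks. Its segment
$\gamma_j$ lies in $x_0$ or in $x_n$. Accordingly $c_0$ misses an $N_1$-pair
joining $x_0$ to $x_{k-1}$, or one joining $x_{k+2}$ to $x_n$.

\bfheading{Second cut.}
All the $x_i$ are at distance at least $4$ from $c_0$. Apply the Block Theorem to
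the new pair with $u=c_0$, using the block $(x_{k-4},x_{k-3})$ in the first case
and $(x_{k+4},x_{k+5})$ in the second. We obtain $c_1$ with $d(c_0,c_1)\le1$,
which misses a $3$-pair joining
\[
x_0\text{ to }x_{k-4},\qquad x_{k-3}\text{ to }x_{k-1},\qquad
x_{k+2}\text{ to }x_{k+4},\qquad\text{or}\qquad x_{k+5}\text{ to }x_n .
\]
In each of these four cases we use Lemma \ref{carry} to find a vertex $c_2$ with
$d(c_1,c_2)\le1$.

In the two middle cases we get $c_2\in\BB(x_i,x_i)$, with $i=k-2$ or $i=k+3$. Then
$d(c_2,x_i)\le1$, so $d(w,x_i)\le4$, a contradiction.

In the first case $x_{k-4}=x_j$ for some $j$ with $2\le j\le\min(k-4,n)$, and we
get $c_2\in\BB(x_1,x_{j-1})$. By Proposition \ref{step} and \eqref{tail},
$f(c_2)\le k-3$. In the last case $x_{k+5}$ crosses $x_n$, so $k+5\le n-2$. We get
$c_2\in\BB(x_{k+6},x_{n-1})$, and hence $f(c_2)\ge k+4$. Both conclusions
contradict \eqref{fc0}, because $d(c_0,c_2)\le2$. This proves part (3).

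\section{The coloring argument}\label{coloring}

\subsection{The coloring lemma}
If the corners of a triangle are colored with two colors, some side has both
ends of the same color. On a surface of large complexity there are so many such
sides that they must close up.

\begin{lemma}[Coloring Lemma]\label{color}
Let $c$ be an essential curve divided into $\lambda\ge3$ arcs, each colored red or
blue. Let $X$ be a finite union of disjoint curves, each of which meets $c$, is
transverse to it, and avoids the division points. Assume one of the following:
\begin{enumerate}
\item[(a)] $\lambda=4$, there are two arcs of each color, and $g\ge6$ or $p\ge9$;
\item[(b)] $|\chi|\ge3\lambda$.
\end{enumerate}
Then there is an essential curve $c'$ missing $c$, made of $\ell$ arcs which miss
$X$ alternating with $\ell$ arcs which run alongside arcs of $c$, as closely as we
please. These arcs of $c$ all have the same color. We have $\ell\le2$ in case
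{\rm(a)}, and $\ell\le2\lambda$ in case {\rm(b)}.
\end{lemma}

\begin{proof}
Shrink the arcs of $c$ slightly, so that they are disjoint and still contain
$X\cap c$ in their interiors. Cutting along $c$ gives a possibly disconnected
surface with $2\lambda$ colored intervals on its boundary. The set $X$ becomes a
system of disjoint arcs ending on these intervals.

Suppose first that $p>2\lambda$. Every complementary region of $X$ meets an
interval, so we can join all the punctures to intervals by disjoint arcs missing
$X$. Two punctures are joined to the same interval. Connect their arcs alongside
that interval, and let $c'$ bound a thin neighborhood of the resulting arc. It
bounds a twice-punctured disk, hence is essential, and it has the required form
with $\ell=2$.

Now suppose $p\le2\lambda$. Then $g\ge6$ in case (a), and $2g-2\ge\lambda$ in case
(b). Fill in the punctures and collapse each interval to a colored vertex. We get
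a compact surface $\Sigma$ with $\chi(\Sigma)=2-2g$, and with $\lambda$ vertices on
each of its two boundary circles.

Consider the graph $X\cup\partial\Sigma$. Every boundary circle of every
complementary region passes through a vertex. We may therefore add edges, but no
vertices, until all regions are disks with at most three sides. Since
$\lambda\ge3$, each monogon or bigon has a side not in $\partial\Sigma$. Delete such
sides one at a time until only triangles remain. In the resulting triangulation,
which may have loops and multiple edges, every edge is an arc of $X$ or has
interior disjoint from $X$. After a small push, the edges correspond to disjoint
arcs between intervals which all miss $X$ and the punctures. By Euler's formula
the number of triangles is
\[
F=2\lambda+4g-4.
\]

Let $K$ be the subcomplex of all cells whose vertices have a single color, and
let it have $E_K$ edges and $F_K$ triangles. A triangle of $K$ has three sides in
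$K$, and every other triangle has one. So $2E_K\ge 3F_K+(F-F_K)$, that is,
\begin{equation}\label{count}
E_K-F_K\ge\lambda+2g-2 .
\end{equation}

We claim that $K$ contains a simple edge-cycle which bounds no disk in $\Sigma$.
Note that a disk bounded by a simple cycle of $K$ is triangulated with no
interior vertices. It therefore has at least three sides, and is contained in $K$.

In case (a), \eqref{count} gives $E_K\ge14$. There are four vertices of each color,
so without loops or multiple edges we would have $E_K\le 12$. Hence there is a
cycle of length at most $2$, and it bounds no disk. In case (b), \eqref{count}
gives $\chi(K)\le\lambda-(2g-2)\le0$. Hence some simple cycle is nonzero in
$H_1(K)$. It bounds no disk, and its length is at most $2\lambda$.

Restore the intervals, join consecutive edges of the cycle alongside them, and
push off the boundary. This gives a curve $c'$ of the required form, missing $c$.
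If $c'$ bounded a small disk in $S$, then by the claim that disk would contain $c$.
This is impossible since $c$ is essential.
\end{proof}

\subsection{Consequences}
The condition that a closed arc misses a curve is open. We may therefore arrange
the transversality hypotheses of the Coloring Lemma by a small isotopy of $c$.

\begin{proof}[Proof of Proposition \ref{step}]
Let $c\in\BB(a,b)$, with two red arcs missing $a$ and two blue arcs missing $b$. If
$c$ misses $x$ it lies in $\BB(a,x)$, and if it misses $y$ it lies in $\BB(y,b)$.
Otherwise apply case (a) of the Coloring Lemma with $X=x\cup y$. The curve $c'$
lies in $\BB(a,x)$ if its color is red, and in $\BB(y,b)$ if it is blue. This gives
condition (1) of Definition \ref{halvingdef}. Condition (2) holds because a curve
in $\BB(x_i,x_i)$ misses $x_i$.
\end{proof}

Given a block $Q$, call a path in $S$ \emph{good} if it misses at least one vertex
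of $Q$.

\begin{lemma}\label{cover}
Suppose an essential curve $c$ is made of $\lambda$ good arcs, where
$3\le\lambda\le|\chi|/12$. Then $d(c,Q)\le2$ if $Q$ has two vertices, and
$d(c,Q)\le3$ if it has four.
\end{lemma}

\begin{proof}
Let $X$ be the union of the two middle vertices of $Q$; we may assume $c$ meets
both. Color an arc red if it misses a vertex in the first half of $Q$, and blue
otherwise. Case (b) of the Coloring Lemma gives $c'$ with $d(c,c')\le1$, and a half
of $Q$, such that $c'$ is made of at most $4\lambda$ arcs each missing a vertex of
that half. If the half is a single vertex, we are done. Otherwise subdivide $c'$
into exactly $4\lambda$ arcs and repeat, as we may since $|\chi|\ge3\cdot4\lambda$.
\end{proof}

\subsection{Two arcs on an arbitrary surface}

\begin{proof}[Proof of Lemma \ref{twoarcs}]
We may assume that $d(c,x)\ge3$, that $c$ is transverse to $x$, and that $c$ meets
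$y$. Then $y\neq x$, and $c\cup x$ fills. Let $\epsilon$ be the component of
$c\setminus x$ containing the arc that misses $x$. The curve $y$ meets $c\cup x$
only in $\epsilon$. So it lies in the union $U$ of $\epsilon$ with the one or two
small disks adjacent to $\epsilon$.

If there are two, $U$ is a disk with at most one puncture on each side of
$\epsilon$. Then $y$ surrounds two punctures, and can be isotoped in $U$ to cross
$c$ exactly twice, with opposite signs. If there is one, $U$ is an annulus with at
most one puncture, and $y$ can be isotoped to cross $c$ exactly once. A regular
neighborhood of $c\cup y$ is thus a four-holed sphere or a one-holed torus. Since
$3g-3+p\ge2$, the graph $c\cup y$ does not fill, and $d(c,y)\le2$.
\end{proof}

\section{Geometry of pairs of segments}\label{pairs}

An $N$-pair $(\alpha,\beta)$ determines a connected graph $\Gamma$. Its vertices
are the $N$ crossings, and its edges are the $N-1$ subarcs of $\alpha$ and the $N-1$
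subarcs of $\beta$ between consecutive crossings. We call these $\alpha$-edges and
$\beta$-edges. The main goal of this section is Lemma \ref{light}, which finds an
essential subgraph that is light for several weightings at once.

\subsection{Basic properties}
We first observe that \emph{$\Gamma$ is essential if $N\ge3$}. Suppose it lies in a
small disk. Then a lift of $\beta$ to the hyperbolic plane crosses three lifts of
the simple closed geodesic containing $\alpha$, and these differ by powers of a
single parabolic. In a suitable upper half-plane model they are disjoint
semicircles of equal radius. A geodesic line that crosses one of them has an
endpoint beneath it, so no line crosses three.

\begin{proof}[Proof of Lemma \ref{carry}]
The graph $\Gamma$ consists of a subarc of $\alpha$ with two $\beta$-edges attached.
A thin neighborhood of it misses $u$, and is a one-holed torus or a pair of pants.
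In the first case a $\beta$-edge and a subarc of $\alpha$ form a nonseparating
curve. In the second case some boundary component is essential, because $\Gamma$
is essential and does not fill. This component runs along each $\beta$-edge at
most once. In both cases we have an essential curve made of one or two arcs close
to $\alpha$, alternating with as many arcs close to $\beta$. It lies in $\BB(x,y)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{center}]
Choose a finite sequence $\emptyset=\alpha_0\subset\alpha_1\subset\dots\subset a$
ending with $a$, whose intermediate terms are segments with endpoints off
$b\cup z$. Do this so that each term contains at most one point of $b\cup z$ not
in the previous one. Choose $\beta_j\subset b$ and $\zeta_k\subset z$ in the same
way. Call two of these sets, from different sequences, \emph{linked} if one of
them is a whole curve or if they meet in at least $N$ points.

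Let $j(i)$ and $k(i)$ be the least indices for which $\beta_{j(i)}$ and
$\zeta_{k(i)}$ are linked with $\alpha_i$. They are non-increasing in $i$. By
minimality, $\alpha_i$ meets each of $\beta_{j(i)}$ and $\zeta_{k(i)}$ at most $N$
times. These two sets are whole curves when $i=0$, and empty when $\alpha_i=a$. So
there is an $i$ such that $\beta_{j(i)},\zeta_{k(i)}$ are linked but
$\beta_{j(i+1)},\zeta_{k(i+1)}$ are not.

Pass from $(j(i+1),k(i+1))$ to $(j(i),k(i))$, raising one index by one at each step,
and stop at the first $(j,k)$ with $\beta_j,\zeta_k$ linked. These meet at most $N$
times. Each is linked with $\alpha_{i+1}$ and meets it at most $N+1$ times. The
graph $\alpha_{i+1}\cup\beta_j\cup\zeta_k$ has an essential component, since it
contains a whole curve or an $N$-pair. This component has Euler characteristic at
least $-(3N+2)$, so it does not fill. Take $w$ to be an essential boundary
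component of a thin neighborhood of it.
\end{proof}

\subsection{Light subgraphs}

\begin{lemma}\label{short}
For every integer $M\ge1$ the following holds for all sufficiently large $N$,
independently of $S$. If an $N$-pair $(\alpha,\beta)$ misses an essential curve,
then $\Gamma$ has an essential subgraph $\Delta$ such that each
$\sigma\in\{\alpha,\beta\}$ has a subarc which misses $\Delta$ and contains at least
$Me_\sigma$ vertices of $\Gamma$. Here $e_\sigma$ is the number of $\sigma$-edges in
$\Delta$.
\end{lemma}

\begin{proof}
Let $L=28M$, and let $c$ be an essential boundary component of a thin
neighborhood of $\Gamma$.

\bfheading{Case A.} Suppose $c$ runs along at most $2L^2$ different $\beta$-edges.
At the end of an $\alpha$-edge, $c$ turns onto a $\beta$-edge unless it has reached
the first or last vertex on $\beta$. So the union $\Delta$ of all edges along which
$c$ runs has size bounded in terms of $M$. It is essential, because $c$ is
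homotopic into it. For large $N$ the required subarcs exist by the pigeonhole
principle.

\bfheading{Case B.} Suppose $c$ runs along more than $2L^2$ different
$\beta$-edges. Divide the vertices into $L$ groups, consecutive along $\alpha$ and
each of size at most $2N/L$. The groups span disjoint subarcs of $\alpha$. Three
of our $\beta$-edges join the same two subarcs $\alpha'$ and $\alpha''$, which may
be equal. Let $\Delta$ be the union of these three edges with $\alpha'$ and
$\alpha''$.

Suppose $\Delta$ lies in a small disk. Being essential, $c$ lies in the outer
complementary region of $\Delta$, so all three edges border that region. If
$\alpha'\ne\alpha''$, collapsing these subarcs gives a theta graph in a disk, and
only two of its edges border the outer region. If $\alpha'=\alpha''$, each edge
forms a loop with a piece of $\alpha'$, and this loop surrounds the puncture
because geodesics bound no bigons. After collapsing $\alpha'$ the three loops are
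nested, and the innermost does not border the outer region. Thus $\Delta$ is
essential.

Let $v$ be the number of vertices of $\Delta$. Then $v\le4N/L$, so $N-v\ge6Mv$. The
other $N-v$ vertices lie on at most three subarcs of $\alpha$ missing $\Delta$, and
one of these contains at least $2Mv\ge Me_\alpha$ of them. They also lie on at most
$v+1\le2v$ subarcs of $\beta$ missing $\Delta$, and one of these contains at least
$3M=Me_\beta$ of them.
\end{proof}

\begin{lemma}[Light Subgraph Lemma]\label{light}
For all integers $k\ge0$ and $M\ge2$ there is $N(k,M)\ge3$, independent of $S$, with
the following property. Let $(\alpha,\beta)$ be an $N$-pair missing an essential
curve, with $N\ge N(k,M)$. Let $P_1,\dots,P_k$ be finite sets of interior points of
edges of $\Gamma$, each set contained in $\alpha$ or in $\beta$. Then there are an
essential subgraph $\Delta$ of $\Gamma$, and subarcs $\gamma_j$ of $\alpha$ or of
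$\beta$ missing $\Delta$, such that
\[
|P_j\cap\gamma_j|\ge M\,|P_j\cap\Delta|\qquad(j=1,\dots,k).
\]
\end{lemma}

\begin{proof}
For $k=0$ take $N(0,M)=3$ and $\Delta=\Gamma$. For $k\ge1$ write $n=N(k-1,M)$; we
will choose $N(k,M)\ge n$. An empty $P_j$ can be discarded. So we may assume that
the largest number $h_j$ of points of $P_j$ on a single edge is positive for
every $j$. Let $\sigma_j\in\{\alpha,\beta\}$ contain $P_j$.

Suppose that for some $j$ there are $n$ consecutive vertices on $\sigma_j$ spanning a
subarc with at most $h_j/M$ points of $P_j$. This subarc contains no edge carrying
$h_j$ points. Replace $\sigma_j$ by a slight extension of the subarc. This gives an
$n$-pair, whose graph $\Gamma'$ is a union of edges of $\Gamma$. Apply the inductive
hypothesis to it and the sets $P_i\cap\Gamma'$, $i\ne j$. For $\gamma_j$ take a subarc
inside a single edge of $\Gamma$ which contains $h_j$ points of $P_j$. It misses
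$\Gamma'$, and $|P_j\cap\Delta|\le h_j/M$, so we are done.

Otherwise, for every $j$, any $n$ consecutive vertices on $\sigma_j$ span a subarc
with more than $h_j/M$ points of $P_j$. Take $N(k,M)$ so large that Lemma
\ref{short} applies with $M^2n$ in place of $M$. The subarc of $\sigma_j$ which it
provides contains at least $M^2e_{\sigma_j}$ disjoint such spans, hence at least
$Me_{\sigma_j}h_j$ points of $P_j$. On the other hand
$|P_j\cap\Delta|\le e_{\sigma_j}h_j$.
\end{proof}

\section{Proof of the block theorem}\label{blocksec}

The idea is to measure a path by the number of good paths needed to make it up.
We find a curve $c$ and a disjoint segment $\gamma$ which is much longer than $c$
in this sense. If some vertex of the block had no arc in $S\setminus c$ crossing
$\gamma$ often, we could slide $\gamma$ along that vertex onto a bounded number of
copies of $c$, with an error of order $|\chi|$. Lemma \ref{cover} shows that $c$ is
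long enough to absorb this error.

\subsection{Marks}
Let $Q=(y_1,\dots,y_q)$ be a block, let $(\alpha,\beta)$ be an $N$-pair, and let
$\sigma$ be the part of $\alpha$, or of $\beta$, that lies in $\Gamma$. If $\sigma$
misses some $y_i$, we put no marks on it. Otherwise $\sigma$ is transverse to every
$y_i$, since a segment of $y_i$ would miss a neighbor of $y_i$. Travel along
$\sigma$. As soon as every $y_i$ has been met since the previous mark (or since the
start), put a \emph{mark} just beyond the current point, unless $\sigma$ ends there.
Choose the marks in the interiors of edges and off all the $y_i$.

The marks cut $\sigma$ into stretches, each made of at most two good arcs. Indeed,
a stretch that meets every $y_i$ can be divided just before its last crossing
point, and that point does not lie on both $y_1$ and $y_2$. Hence
\begin{equation}\label{edge}
\text{an edge of $\Gamma$ with $j$ marks is made of at most $2j+2$ good arcs.}
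\end{equation}
There is a converse, which holds even up to homotopy.

\begin{lemma}\label{ladder}
Let $\gamma\subset\sigma$ be a subarc containing $K+1$ marks, two of which are its
endpoints. If $\gamma$ is homotopic rel endpoints to a concatenation of $\Lambda$
good paths, then $K\le6\Lambda$.
\end{lemma}

\begin{proof}
Lift $\gamma$ to the hyperbolic plane. For $1\le k\le K$ and each $i$, choose a lift
of $y_i$ crossing the $k$th stretch. Let $H_i^k$ be the closed half-plane it bounds
which does not contain the initial point of the lift of $\gamma$. If $|i-i'|\le1$
and $k<k'$, the two lines are disjoint, and so $H_{i'}^{k'}\subset H_i^k$.
Therefore the functions
\[
\phi_i(v)=\#\{k: v\in H_i^k\}
\]
satisfy $|\phi_i-\phi_{i+1}|\le1$, and hence $|\phi_i-\phi_1|\le3$. Along a lift of
a path missing $y_i$ the function $\phi_i$ is constant, so $\phi_1$ changes by at
most $6$. Between the endpoints of the lift of $\gamma$, it changes by $K$.
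\end{proof}

\subsection{Choice of the curve}
Given $N'$, let $M=20000N'$ and $N=\max(N',N(4,M))$. Let $(\alpha,\beta)$, $u$, $Q_1$
and $Q_2$ be as in Theorem \ref{block}. Each block determines marks on $\alpha$ and
marks on $\beta$. Apply Lemma \ref{light} to these four sets to obtain $\Delta$.
If $m_j$ marks of $Q_j$ lie on $\Delta$, at least half of them lie on $\alpha$ or at
least half lie on $\beta$. So there is a subarc $\gamma_j$ of $\alpha$ or $\beta$
which misses $\Delta$ and contains at least $10000N'm_j$ marks of $Q_j$.

The graph $\Delta$ is essential and misses $u$. Let $c$ be an essential boundary
component of a very thin neighborhood of $\Delta$, so that $c$ misses $u$,
$\gamma_1$ and $\gamma_2$. We may take $c$ to be piecewise geodesic with at most $4N$
corners, and transverse to all vertices of both blocks.

From now on fix $j$, and write $Q,m,\gamma$ for $Q_j,m_j,\gamma_j$. The graph $\Delta$
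has fewer than $2N$ edges, and $c$ runs along each at most twice. By \eqref{edge},
if the neighborhood was thin enough, $c$ is made of $\lambda=4m+8N$ good arcs. We
may take the division points off the vertices of $Q$. Since $Q$ is far from $u$ and
$d(u,c)\le1$, Lemma \ref{cover} forces $\lambda>|\chi|/12$. As $8N\le|\chi|/25$, we
conclude that
\begin{equation}\label{mbig}
|\chi|<100m\qquad\text{and}\qquad\lambda<8m .
\end{equation}
In particular $m>0$. Shrink $\gamma$, keeping all its marks, so that its endpoints
are marks.

\subsection{Completion of proof}
Let $x$ be a vertex of $Q$; it meets $c$. We claim that some component of
$x\setminus c$ crosses $\gamma$ at least $N'$ times. A suitable segment $\eta$ of that
component then proves the theorem. Suppose the claim is false.

Cut $S$ along $c\cup x$. The sides of each region $R$ lie alternately on $c$ and on
$x$. If $s(R)$ is the number of sides on $x$, then
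\[
\sum_R\Big(\chi(R)-\tfrac12 s(R)\Big)=\chi(S).
\]
Call an unpunctured disk a \emph{bigon} if $s(R)=1$ and a \emph{rectangle} if
$s(R)=2$. A bigon contributes $1/2$ to the sum, a rectangle contributes $0$, and any
other region contributes at most $-s(R)/6$. Since $x$ is geodesic, each bigon has
a corner of $c$ on its boundary, so there are at most $8N$ bigons. Therefore
\begin{equation}\label{sides}
\sum_{R\text{ not a rectangle}}s(R)\le 6(|\chi|+4N)+8N\le7|\chi| .
\end{equation}

Group the points of $\gamma\cap x$ into \emph{runs}, putting consecutive points in
the same run if $\gamma$ lies in a rectangle between them. Every run except the
last ends on one of the sides counted in \eqref{sides}, and by assumption each
such side is crossed fewer than $N'$ times. So the number $\rho$ of runs satisfies
\[
\rho\le7N'|\chi|+1 .
\]

The segment $\gamma$ misses $c$ and forms no bigon with $x$. Within a run it
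therefore crosses each rectangle from one $x$-side to the other. The $c$-sides of
these rectangles lying to the left of $\gamma$ join up to a path in $c$. Slide each
run, together with a little of $\gamma$ at both ends, leftward along $x$ until it
lies in $c$. This is a homotopy rel endpoints from $\gamma$ to a concatenation of
$\rho$ paths in $c$ and $\rho+1$ paths missing $x$.

Each rectangle is crossed fewer than $N'$ times, and each component of
$c\setminus x$ occurs at most twice as a side of a rectangle. So the paths in $c$
together pass each of the $\lambda$ division points at most $2N'$ times. Cutting
them at these points and using \eqref{mbig}, we find that $\gamma$ is homotopic rel
endpoints to a concatenation of
\[
\Lambda\le2N'\lambda+2\rho+1\le16N'm+1400N'm+3\le1500N'm
\]
good paths. Lemma \ref{ladder} now gives $10000N'm-1\le9000N'm$, which is false.
This proves Theorem \ref{block}. \qed

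\section{Halving property and geodesics}\label{halvingsec}

It remains to prove Theorem \ref{halving}, which holds in any connected graph.
Write $f=d(x_0,\cdot)$. This function is $1$-Lipschitz, and $f(x_i)=i$.

We prove the lower bound in \eqref{tail} by induction on $j-i$. Let $c\in B_{i,j}$.
If $j-i<s$, condition (2) of Definition \ref{halvingdef} gives the stronger bound
$f(c)\ge i-s$. Otherwise condition (1) gives $c'$ within $s$ of $c$, lying in
$B_{i,i+s-1}$ or in $B_{i+s,j}$. In the first case $f(c')\ge i-s$ by condition (2).
In the second, $f(c')\ge(i+s)-2s=i-s$ by induction. Hence $f(c)\ge i-2s$. The upper
bound follows in the same way, using $B_{i,j-s}$ and $B_{j-s+1,j}$.

Now let $c\in B_{0,n}$ and $t=f(c)$. At most $12s+1\le13s$ indices $i$ satisfy
$|i-t|\le6s$. Divide them into at most $13$ intervals, each with at most $s$
elements. The indices $i<t-6s$ and the indices $i>t+6s$ form at most two further
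intervals, which we call outer. This divides $\{0,\dots,n\}$ into fewer than $2^4$
nonempty intervals.

Apply condition (1) at most four times, each time dividing the remaining
intervals as evenly as possible. We obtain $c'\in B_{i,j}$ with $d(c,c')\le4s$,
where $\{i,\dots,j\}$ is one of our intervals. If it were outer, \eqref{tail} would
give $|f(c')-t|>4s$, which is impossible. So $j-i<s$, and by condition (2) the
vertex $c'$ is within $s$ of the geodesic. Thus $c$ is within $5s$ of it. This
completes the proof of Theorem \ref{halving}, and with it the proofs of Theorems
\ref{main} and \ref{bicorns}. \qed

\end{document}
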